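\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\into}{\int_\Omega}
\newcommand{\intb}{\int_{\partial\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fr}{fr}

\title[The optimal flux in a two-phase $p$-Laplacian problem]
{A short proof of the regularity of the optimal flux\\
in a two-phase $p$-Laplacian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
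We consider the mixture of two materials which maximizes the $p$-Laplacian
energy in a bounded $C^{1,1}$ open set. Casado-D\'iaz, Conca and
V\'asquez-Varas showed that the flux of the relaxed problem is bounded and
belongs to $H^1$, and that the optimal proportion has derivatives in the
directions orthogonal to it. We give a simpler proof of their full theorem. The
comparison principle bounds the flux on the boundary, independently of the
constitutive law. One integration by parts, used with two test fields, then
gives both the $L^\infty$ and the $H^1$ estimates. No third derivatives appear
and the domain is never smoothed. We also prove the consequence that, for a
constant source and a connected boundary, the unrelaxed problem can only be
solved in a ball.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the control problem
\begin{equation}\label{original}
\left\{\begin{array}{c}
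\displaystyle\max_\om\into\big(\alpha\chi_\om+\beta(1-\chi_\om)\big)|\nabla u|^p\\[3mm]
-\dv\big((\alpha\chi_\om+\beta(1-\chi_\om))|\nabla u|^{p-2}\nabla u\big)=f\ \text{ in }\Om\\[2mm]
u\in W^{1,p}_0(\Om),\quad \om\subset\Om\text{ measurable},\quad|\om|\le\kappa,
\end{array}\right.
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is bounded and open, $1<p<\infty$,
$0<\alpha<\beta$, $0<\kappa<|\Om|$ and $f\in W^{-1,p'}(\Om)$. The constants
$\alpha$ and $\beta$ stand for two diffusion materials. The first one raises the
energy but is in short supply. For $p=2$ this is the classical problem of the
stiffest two-phase bar in torsion (\cite{Cas}, \cite{GKR}, \cite{MuTa}).

An optimal set seldom exists, so one admits fine mixtures, described by the
local proportion $\theta\in[0,1]$ of the first material. Casado-D\'iaz, Conca
and V\'asquez-Varas \cite{CCV} derived the corresponding relaxed problem for
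every $p$. Their main result, which extends \cite{Cas}, is a global regularity
theorem for its solutions (Theorem \ref{main} below). From it they deduce that
\eqref{original} is in general unsolvable (Theorem \ref{ball} below).

The difficulty is that the modulus of the optimal flux $\sigma$ stays constant
while $|\nabla u|$ runs through a whole interval. Interior stress regularity for
such degenerate problems is classical \cite{CaMu}, but the global estimates of
\cite{ACCFM}, \cite{CiMa1}, \cite{CiMa2} assume an ellipticity condition which
fails here. The proof in \cite{CCV} differentiates a regularized equation and
computes a boundary condition for $\nabla^2u$ in a moving frame. It controls the
resulting boundary integrals by trace inequalities and the nonlinear
Calder\'on--Zygmund theorem. It needs classical solutions, hence smoother
domains, and a penalization to select $u$, which is not known to be unique.

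Our proof replaces these steps by three observations.
\begin{enumerate}
\item The map which sends $f$ to the outgoing flux on $\partial\Om$ preserves
order and integrals. Together with one barrier, this gives
$\|\sigma\|_{L^q(\partial\Om)}\le C\|f\|_{L^q(\Om)}$ for every $q>1$. So the
boundary integrals are known before any derivative is estimated.
\item The integral of $\tr(DW\,D\sigma)-\dv W\dv\sigma$ reduces to a boundary
term for $H^1$ fields in a $C^{1,1}$ set. The choice $W=(1-k/|\sigma|)^+\sigma$
gives the $L^\infty$ bound, and $W=(1+c\theta)|\sigma|^{2r}\sigma$ gives the
$H^1$ bounds.
\item These bounds involve only the flux, and the approximate fluxes converge by
monotonicity. There is no need to select $u$.
\end{enumerate}

The identity in (2) is a bilinear form of those of Reilly \cite{Rei} and
Grisvard \cite[Theorem 3.1.1.1]{Gri}. Its use for nonlinear fluxes is due to
Cianchi and Maz'ya \cite{CiMa2}; see also \cite{ACCFM}, \cite{GuMo}. Our test
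fields are the analogues, in terms of $\sigma$, of the test functions of
\cite{CCV}, and the level set method is Stampacchia's \cite{Sta}. Observation
(1) applies to the boundary flux an argument of Crandall and Tartar \cite{CrTa}
and an interpolation device found in Brezis and Strauss \cite{BrSt}. We have not
seen it used for this purpose.

No result of \cite{CCV} is assumed. Apart from textbook facts, the proof of
Theorem \ref{main} quotes two results, at places where \cite{CCV} quotes the
same or a similar one. The Calder\'on--Zygmund estimate for the $p$-Laplacian
gives assertion (1), by the short reduction of \cite{CCV}, and is used nowhere
else. The DiPerna--Lions chain rule is used only when $\theta$ takes finitely
many values. For recent work on classical optimal designs with more phases we
refer to \cite{GIV}.

\section{Setting of the problem. Relaxation}

Put $c=(\beta/\alpha)^{1/(p-1)}-1>0$ and write $f$ for $f/\beta$ from now on.
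The relaxed problem is
\begin{equation}\label{relaxed}
\left\{\begin{array}{c}
\displaystyle\min_{u,\theta}\ J(u,\theta),\qquad
J(u,\theta)=\frac1p\into\frac{|\nabla u|^p}{(1+c\theta)^{p-1}}-\langle f,u\rangle\\[4mm]
\displaystyle u\in W^{1,p}_0(\Om),\quad\theta\in L^\infty(\Om;[0,1]),\quad\into\theta\le\kappa .
\end{array}\right.
\end{equation}
The minimum of $J(\cdot,\chi_\om)$ is attained at the state associated with
$\om$, and equals $-1/(p'\beta)$ times its energy. Thus \eqref{original} is
\eqref{relaxed} restricted to characteristic functions. The following part of
\cite[Theorem 2.1]{CCV} is needed only for Theorem \ref{ball}. We prove it by
laminating along the level sets of $u$.

\begin{prop}\label{relax}
If $\om$ solves \eqref{original}, with state $\hat u$, then $(\hat u,\chi_\om)$
solves \eqref{relaxed}.
\end{prop}

\begin{proof}
It suffices to approximate any admissible value $J(u,\theta)$ by values
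$J(u_k,\chi_{\om_k})$ with $|\om_k|\le\kappa$. By density we may take
$u\in C_c^\infty(\Om)$, $\theta\in C^\infty(\overline\Om;[0,1])$ and
$\into\theta<\kappa$. With $\fr$ denoting the fractional part, set
\[
\om_k=\{\nabla u\ne0,\ \fr(ku)<\theta\},\qquad
u_k=u+\frac ck\,\frac{\min\{\fr(ku),\theta\}-\theta\fr(ku)}{1+c\theta}.
\]
Then $u_k$ is Lipschitz with compact support, $u_k\to u$ uniformly, and
\[
\nabla u_k=\frac{1+c\chi_{\om_k}}{1+c\theta}\nabla u+O(1/k)\quad\text{a.e.}
\]
(Where $ku$ or $ku-\theta$ is an integer, both sides are $O(1/k)$ a.e.) Using
$u$ as a local coordinate in $\{\nabla u\neq0\}$, periodic averaging gives
$\chi_{\om_k}\overset{*}{\rightharpoonup}\theta\chi_{\{\nabla u\ne0\}}$. Hence
$|\om_k|\le\kappa$ for large $k$, and
\[
J(u_k,\chi_{\om_k})=\frac1p\into\frac{1+c\chi_{\om_k}}{(1+c\theta)^p}|\nabla u|^p
-\langle f,u\rangle+o(1)\to J(u,\theta).\qedhere
\]
\end{proof}

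\section{Optimality conditions for the relaxed problem}

We write $V(\xi)=|\xi|^{p'-2}\xi$. The flux of a solution $(\hat u,\hat\theta)$
of \eqref{relaxed} is
\[
\hat\sigma=\frac{|\nabla\hat u|^{p-2}\nabla\hat u}{(1+c\hat\theta)^{p-1}} .
\]

\begin{prop}\label{opt}
There exists $m\ge0$ such that $m(\into\hat\theta-\kappa)=0$ and
\begin{equation}\label{system}
-\dv\hat\sigma=f,\qquad\nabla\hat u=(1+c\hat\theta)V(\hat\sigma),\qquad
\hat\theta=\begin{cases}0&\text{a.e. in }\{|\hat\sigma|<m\}\\
1&\text{a.e. in }\{|\hat\sigma|>m\}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
The first equation is the Euler equation in $u$, and the second one is the
definition of $\hat\sigma$. The derivative of $J$ with respect to $\theta$ is
$-(c/p')|\hat\sigma|^{p'}$. So $\hat\theta$ maximizes the linear functional
$\into\theta|\hat\sigma|^{p'}$ among admissible proportions. Take for $m^{p'}$ a
Kuhn--Tucker multiplier of the constraint $\into\theta\le\kappa$.
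\end{proof}

The parameter of \cite[Theorem 3.1]{CCV} is $\hat\mu=m^{1/(p-1)}$. Any $m$
satisfying \eqref{system} can be used in Theorem \ref{main}.

\section{Regularity of the relaxed solutions}

We first state the two results, which are Theorems 4.1 and 4.2 in \cite{CCV}.
Let $\nu$ be the outer unit normal. A vector field is called \emph{normal} if
its trace on $\partial\Om$ is parallel to $\nu$. We write
\[
(DY)_{ij}=\partial_jY_i,\qquad(\curl Y)_{ij}=\partial_iY_j-\partial_jY_i,\qquad
(\xi\wedge\eta)_{ij}=\xi_i\eta_j-\xi_j\eta_i .
\]
For $\theta\in L^\infty(\Om)$ and $Y\in H^1(\Om)^N$, the distribution
$\nabla\theta\wedge Y$ is $\curl(\theta Y)-\theta\curl Y$. Constants $C$ depend
only on $p,c,N,\Om$ and the exponents in the statement.

\begin{theorem}\label{main}
Let $\Om$ be of class $C^{1,1}$ and let $(\hat u,\hat\theta)$ solve
\eqref{relaxed}.
\begin{enumerate}
\item If $f\in W^{-1,q}(\Om)$, $p'\le q<\infty$, then
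\[
\|\nabla\hat u\|_{L^{q(p-1)}(\Om)}\le C\big(\|f\|_{W^{-1,q}(\Om)}^{1/(p-1)}+\hat\mu\big).
\]
\item If $f\in L^q(\Om)$, $q>N$, then
\[
\|\nabla\hat u\|_{L^\infty(\Om)}\le C\|f\|_{L^q(\Om)}^{1/(p-1)}.
\]
\item Let $r>-1/2$ and $s=2(1+r)$. Assume $f\in W^{1,1}(\Om)\cap L^s(\Om)$ if
$r\ge0$, and $f\in W^{1,s}(\Om)$ if $r<0$. Then
$|\hat\sigma|^r\hat\sigma\in H^1(\Om)^N$, the field $\hat\sigma$ is normal, and
\begin{equation}\label{H1}
\big\||\hat\sigma|^r\hat\sigma\big\|_{H^1(\Om)}^2\le
\begin{cases}
C\big(\|f\|_{L^s(\Om)}^s+m^{s-1}\|f\|_{W^{1,1}(\Om)}\big)&\text{if }r\ge0\\[1mm]
C\|f\|_{W^{1,s}(\Om)}^s&\text{if }r<0.
\end{cases}
\end{equation}
\item If $f\in W^{1,1}(\Om)\cap L^2(\Om)$, then
\begin{equation}\label{theta}
c\,\nabla\hat\theta\wedge\hat\sigma
=-(1+c\hat\theta)\chi_{\{|\hat\sigma|=m\}}\curl\hat\sigma\in L^2(\Om)^{N\times N}.
\end{equation}
If moreover $\hat\theta$ takes finitely many values, then
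$\nabla\hat\theta\wedge\hat\sigma=0$ and $\curl V(\hat\sigma)=0$ in $\Om$.
\end{enumerate}
\end{theorem}

\begin{rem}
The bounds in (2) and (3) imply those of \cite{CCV}: use $t\le1+t^2$ if
$r\ge0$, and $t^{s/2}\le1+t$ if $r<0$. Formula \eqref{theta} corrects two
misprints in the statement given there, where the factor $c$ is missing on the
left and the level $m=\hat\mu^{p-1}$ is written $\hat\mu$.
\end{rem}

\begin{theorem}\label{ball}
Let $\Om$ be connected and of class $C^{1,1}$, with connected boundary, and let
$f$ be a positive constant. If \eqref{original} has a solution, then $\Om$ is a
ball.
\end{theorem}

Theorem \ref{main} rests on three lemmas, in which $\Om$ is of class $C^{1,1}$.

\begin{lemma}\label{parts}
If $Y,W\in H^1(\Om)^N$ are normal, then
\[
\Big|\into\big(\dv Y\dv W-\tr(DY\,DW)\big)\Big|\le C\intb|Y||W| .
\]
\end{lemma}

\begin{proof}
Call $Q(Y,W)$ the integral on the left. It is a symmetric continuous bilinear
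form on $H^1(\Om)^N$. For smooth fields its integrand is the divergence of
$W\dv Y-DY\,W$. Hence $Q$ vanishes when one argument is in $H^1_0(\Om)^N$. For
smooth $y,w,n$ and $Y=yn$, $W=wn$, the derivatives of $y$ cancel in that vector,
which equals $yw\,(n\dv n-Dn\,n)$. Therefore
\[
|Q(yn,wn)|\le C\|n\|_{W^{1,\infty}(\R^N)}^2\intb|yw| .
\]
This extends to $y,w\in H^1(\Om)$ by density, and then to
$n\in W^{1,\infty}(\R^N)^N$ by mollification. Take for $n$ a Lipschitz extension
of $\nu$, and $y=Y\cdot n$, $w=W\cdot n$. Since $Y-yn$ and $W-wn$ have zero
trace, $Q(Y,W)=Q(yn,wn)$.
\end{proof}

We now regularize \eqref{system}. For $0<\ep<1$, $\gamma>-1$ and $t\ge0$, set
\[
h(t)=\min\{1,(t-m)^+/\ep\},\qquad[t]=\min\{\max\{t,\ep\},1/\ep\},\qquad
g_\gamma(t)=(1+ch(t))[t]^\gamma .
\]
Derivatives at corners are taken from the right. With $\tau=cth'/(1+ch)\ge0$,
the function $E_\gamma=(tg_\gamma)'/g_\gamma$ equals $1+\tau$ or
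$1+\tau+\gamma$ at each point. Hence
\begin{equation}\label{E}
\min\{1,1+\gamma\}(1+\tau)\le E_\gamma\le\max\{1,1+\gamma\}(1+\tau).
\end{equation}
Given $f\in L^2(\Om)$, consider
\begin{equation}\label{reg}
-\dv\sigma=f,\qquad\nabla u=g_{p'-2}(|\sigma|)\sigma,\qquad u\in H^1_0(\Om).
\end{equation}
For fixed $\ep$, the derivative of $b(t)=tg_{p'-2}(t)$ lies between two positive
constants. So $\sigma=A(\nabla u)$, where $A(\xi)=b^{-1}(|\xi|)\xi/|\xi|$ is
Lipschitz and strongly monotone. Problem \eqref{reg} thus has a unique solution
and obeys the weak comparison principle.

Moreover $u\in H^2(\Om)$, by the usual difference quotient argument (see e.g.\
\cite[Chapter 4]{LaUr}). A $C^{1,1}$ boundary is enough for it. Indeed, after
flattening, the coefficients are Lipschitz in the space variable, and tangential
quotients put the tangential derivatives of $u$ in $H^1$. The equation then puts
the last component of the transformed flux in $H^1$, and strong monotonicity
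does the same for $\partial_Nu$. Consequently $\sigma\in H^1(\Om)^N$, and
$\sigma$ is normal because $\nabla u$ is.

\begin{lemma}\label{boundary}
There exists $L>0$, depending only on $\Om$, such that the solution of
\eqref{reg} satisfies
\[
\intb|\sigma|^q\le L^{q-1}\into|f|^q,\qquad1<q<\infty .
\]
\end{lemma}

\begin{proof}
Extend $b$ as an odd function, and put
$Tf=-\sigma\cdot\nu=b^{-1}(-\partial_\nu u)$. Then $|\sigma|=|Tf|$ on
$\partial\Om$. The map $T$ is odd, and $\intb Tf=\into f$. It preserves order:
ordered data give ordered solutions vanishing on $\partial\Om$, hence ordered
inner normal derivatives.

Next, $Tk\le Lk$ for every constant $k>0$. To see this, let $a$ be a uniform
exterior ball radius for $\Om$, and set
\[
\ell(t)=\frac{(a+\operatorname{diam}\Om)^N-t^N}{Nt^{N-1}},\qquad L=\ell(a).
\]
If $B(z,a)$ is an exterior tangent ball, the function
$x\mapsto\int_a^{|x-z|}b(k\ell(t))\,dt$ is nonnegative in $\overline\Om$. Its
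flux $k\ell(|x-z|)(x-z)/|x-z|$ has divergence $-k$. So it lies above the
solution $u$ with datum $k$. Choosing the ball tangent at a boundary point
nearest to $x$, we get $u(x)\le b(Lk)\operatorname{dist}(x,\partial\Om)$. Thus
$-\partial_\nu u\le b(Lk)$, as claimed.

These properties give $(|Tf|-Lk)^+\le T(\max\{|f|,k\})-Tk$, and so
\[
\intb(|\sigma|-Lk)^+\le\into(|f|-k)^+ .
\]
Multiply by $q(q-1)k^{q-2}$ and integrate over $k>0$.
\end{proof}

\begin{lemma}\label{estimates}
Let $f\in C^\infty(\overline\Om)$, let $(u,\sigma)$ solve \eqref{reg}, and put
$\rho=|\sigma|$. With constants independent of $\ep$ and $m$, we have:
\begin{enumerate}
\item If $N<q<\infty$, then $\|\rho\|_{L^\infty(\Om)}\le C\|f\|_{L^q(\Om)}$.
\item If $r>-1/2$, $s=2(1+r)$ and $\rho\le1/\ep$, then
\[
\big\|[\rho]^r\sigma\big\|_{H^1(\Om)}^2\le C\ep^s+
\begin{cases}
C\big(\|f\|_{L^s(\Om)}^s+(m+\ep)^{s-1}\|f\|_{W^{1,1}(\Om)}\big)&\text{if }r\ge0\\[1mm]
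C\|f\|_{W^{1,s}(\Om)}^s&\text{if }r<0.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\phi(\rho)\sigma$, where $\phi$ is Lipschitz and piecewise $C^1$, and
both $\phi$ and $\psi=(t\phi)'$ are bounded. Then $W$ is a normal $H^1$ field.
Setting $\mathcal T=\tr(DW\,D\sigma)$, Lemma \ref{parts} gives
\begin{equation}\label{key}
\into\mathcal T\le-\into f\dv W+C\intb\rho|W| .
\end{equation}
We compute $\mathcal T$. On $\{\rho=0\}$ we have $D\sigma=0$ a.e. At almost
every other point, write $M=D\sigma$ in an orthonormal basis whose first vector
is $\sigma/\rho$. Then $\partial_j\rho=M_{1j}$ and
$DW=\operatorname{diag}(\psi,\phi,\dots,\phi)M$. For $\phi=g_{p'-2}$ this matrix
is $\nabla^2u$, which is symmetric. With $E=E_{p'-2}(\rho)$, it follows that
\[
M_{ij}=M_{ji},\qquad M_{j1}=E\,M_{1j},\qquad i,j\ge2 .
\]
Hence, for every $\phi$,
\begin{equation}\label{T}
\mathcal T=\psi M_{11}^2+(\psi+\phi)E\sum_{j\ge2}M_{1j}^2+\phi\sum_{i,j\ge2}M_{ij}^2 .
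\end{equation}
We shall also use Friedrichs' inequality
$\|v\|_{H^1(\Om)}^2\le C(\into|\nabla v|^2+\intb v^2)$.

\smallskip
\emph{Proof of (1).} For $k>0$ take $\phi(t)=(1-k/t)^+$. Put $v=(\rho-k)^+$ and
$a_k=|\{\rho>k\}|$. Almost everywhere outside $\{\rho>k\}$ we have $DW=0$. In
this set $\psi=1$ and $0\le\phi\le1$, so \eqref{E} and \eqref{T} give
\[
|\nabla v|^2\le C\mathcal T,\qquad
(\dv W)^2=\Big(M_{11}+\phi\sum_{i\ge2}M_{ii}\Big)^2\le N\mathcal T .
\]
We apply Young's inequality in \eqref{key}, and note that $v^2\le\rho v=\rho|W|$.
This yields
\[
\|v\|_{H^1(\Om)}^2\le C\int_{\{\rho>k\}}f^2+C\intb\rho v .
\]
The first integral is at most $\|f\|_{L^q}^2a_k^{1-2/q}$. By Lemma
\ref{boundary}, the trace theorem in $W^{1,q'}(\Om)$ and $q'<2$, the second one
is at most
\[
C\|f\|_{L^q}\|v\|_{W^{1,q'}}\le C\|f\|_{L^q}\,a_k^{1/2-1/q}\|v\|_{H^1}.
\]
So $\|v\|_{H^1}\le C\|f\|_{L^q}a_k^{1/2-1/q}$. The embedding of $W^{1,1}(\Om)$
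in $L^{N/(N-1)}(\Om)$ now gives
\[
y(k):=\into(\rho-k)^+\le Ca_k^{1/N+1/2}\|v\|_{H^1}\le Ka_k^{1+\delta},
\]
where $K=C\|f\|_{L^q}$ and $\delta=1/N-1/q>0$. Since $y'=-a_k$ a.e., the
function $(y/K)^{\delta/(1+\delta)}$ has slope at most $-\delta/((1+\delta)K)$
while it is positive. It is also at most $|\Om|^\delta$. Hence it vanishes for
some $k\le CK$.

\smallskip
\emph{Proof of (2).} Take $\phi=g_{2r}$, so that $\psi=\phi E_{2r}$, and put
$R=[\rho]=\max\{\rho,\ep\}$. By \eqref{E}, the functions $E_{2r}$ and $E$ are
comparable and bounded away from zero. Comparing \eqref{T} with
\[
|D\sigma|^2=M_{11}^2+(1+E^2)\sum_{j\ge2}M_{1j}^2+\sum_{i,j\ge2}M_{ij}^2,
\]
we obtain $R^{2r}|D\sigma|^2\le C\mathcal T$. Set
\[
X=\into R^{2r}|D\sigma|^2+\intb R^s .
\]
Friedrichs' inequality, applied to $R^{1+r}$ and to $R^r\sigma$, gives
$\into R^s+\|R^r\sigma\|_{H^1}^2\le CX$. So it is enough to bound $X$. As
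$|W|\le(1+c)R^{s-1}$, inequality \eqref{key} and Lemma \ref{boundary} give
\begin{equation}\label{X}
X\le C\Big(\ep^s+\|f\|_{L^s}^s+\Big|\into f\dv W\Big|\Big).
\end{equation}

If $r<0$, we integrate by parts and use H\"older's inequality:
\[
\Big|\into f\dv W\Big|\le\into|\nabla f||W|+\intb|f||W|\le C\|f\|_{W^{1,s}}X^{1-1/s}.
\]
If $r\ge0$, we write $W=(1+c)R^{2r}\sigma-W_0$. The field
$W_0=c(1-h(\rho))R^{2r}\sigma$ is bounded by $c(m+\ep)^{s-1}$, and we integrate
by parts only this term. Since $1/s+r/s+1/2=1$,
\begin{align*}
\Big|\into f\dv W\Big|&\le C\into|f|R^{2r}|D\sigma|+C(m+\ep)^{s-1}\|f\|_{W^{1,1}}\\
&\le C\|f\|_{L^s}X^{1-1/s}+C(m+\ep)^{s-1}\|f\|_{W^{1,1}} .
\end{align*}
In both cases Young's inequality in \eqref{X} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Assertion (1).} We use the following theorem (\cite{KiZh}; see also
\cite{ByWa}). If $\Om$ is bounded and $C^{1,1}$, $p'\le q<\infty$,
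$G\in L^q(\Om)^N$, and $v\in W_0^{1,p}(\Om)$ solves
$\dv(|\nabla v|^{p-2}\nabla v)=\dv G$, then
$\||\nabla v|^{p-1}\|_{L^q}\le C\|G\|_{L^q}$. By \eqref{system},
\[
|\nabla\hat u|^{p-2}\nabla\hat u=(1+c)^{p-1}\hat\sigma+G_0,\qquad|G_0|\le(1+c)^{p-1}m .
\]
Taking the divergence, we can apply the theorem with
$\|G\|_{L^q}\le C(\|f\|_{W^{-1,q}}+m)$.

\smallskip
\emph{Assertions (2) and (3).} In (2) we may assume $q<\infty$. Choose
$f_n\in C^\infty(\overline\Om)$ converging to $f$ both in $W^{-1,p'}(\Om)$ and
in the space appearing in the hypothesis. The usual construction, by partition
of unity, translation and mollification, does both at once. Indeed, the last two
operations commute with derivatives, and each localized piece of $f$ has the
form $f_0+\dv F$ with $f_0,F$ in $L^{p'}$.

Let $(u_n,\sigma_n)$ solve \eqref{reg} with datum $f_n$ and $\ep=\ep_n$. By
Lemma \ref{estimates}(1), we can choose $\ep_n\to0$ so that
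$|\sigma_n|\le1/\ep_n$. Then, with $\theta_n=h(|\sigma_n|)$,
\begin{equation}\label{almost}
\big|\nabla u_n-(1+c\theta_n)V(\sigma_n)\big|\le(1+c)\ep_n^{p'-1}.
\end{equation}
Testing the equation with $u_n$ shows that $\sigma_n$ is bounded in $L^{p'}$ and
$u_n$ in $W_0^{1,p}$. Hence
\begin{equation}\label{test}
\into(\sigma_n-\hat\sigma)\cdot\nabla(u_n-\hat u)=\langle f_n-f,u_n-\hat u\rangle\to0 .
\end{equation}
By the convexity of $|\xi|^{p'}$,
\[
p'\big(\theta_nV(\sigma_n)-\hat\theta V(\hat\sigma)\big)\cdot(\sigma_n-\hat\sigma)
\ge(\theta_n-\hat\theta)\big(|\sigma_n|^{p'}-|\hat\sigma|^{p'}\big)
\ge m^{p'}-(m+\ep_n)^{p'} .
\]
The last inequality holds because the middle term can be negative only where
$|\sigma_n|$ and $|\hat\sigma|$ both lie in $[m,m+\ep_n]$. With \eqref{almost}
and \eqref{test}, this gives
\[
\into\big(V(\sigma_n)-V(\hat\sigma)\big)\cdot(\sigma_n-\hat\sigma)\to0 .
\]
So $\sigma_n\to\hat\sigma$ a.e.\ along a subsequence, and the bounds of Lemma
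\ref{estimates} pass to the limit. The first one gives (2), since
$|\nabla\hat u|\le(1+c)|\hat\sigma|^{1/(p-1)}$. The second one gives \eqref{H1}.

The field $Z=|\hat\sigma|^r\hat\sigma$ is normal, as a weak $H^1$ limit of
normal fields. If $r\ge0$, the hypothesis also allows $r=0$, so $\hat\sigma$ is
normal. If $r<0$, then $\hat\sigma=|Z|^{-r/(1+r)}Z$ with $0<-r/(1+r)<1$. This
field is in $W^{1,1}(\Om)^N$, and its trace is parallel to that of $Z$.

\smallskip
\emph{Assertion (4).} By (3), $\hat\sigma\in H^1(\Om)^N$. Put
$\rho=|\hat\sigma|$, $\lambda=1+c\hat\theta$ and $\Sigma=\{\rho=m\}$. If $m=0$,
then $\lambda\hat\sigma=(1+c)\hat\sigma$, $\nabla\hat u=(1+c)V(\hat\sigma)$, and
$D\hat\sigma=0$ a.e.\ in $\Sigma$, so all the claims follow. Let $m>0$.

If $\ell$ is smooth and $\ell'$ has compact support in $(0,\infty)$, then
\begin{equation}\label{product}
\curl\big(\ell(\rho)\nabla\hat u\big)=\nabla\ell(\rho)\wedge\nabla\hat u\in L^2(\Om)^{N\times N}.
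\end{equation}
Indeed, the right-hand side is in $L^2$ because $\nabla\hat u$ is bounded where
$\ell'(\rho)\ne0$. By Fubini's theorem, the $(i,j)$ entry of the identity can be
checked on almost every plane parallel to the $x_i,x_j$ axes. On such a plane
$\rho$ is in $H^1$, hence locally integrable to every power. So $\hat u$ is
locally in $H^1$ there, and the ordinary product rule applies.

Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ near $m$. By \eqref{system},
\begin{equation}\label{split}
V(\hat\sigma)=\zeta(\rho)V(\hat\sigma)+\frac{1-\zeta(\rho)}{\lambda}\nabla\hat u,\qquad
\lambda\hat\sigma=\lambda(1-\zeta(\rho))\hat\sigma+\zeta(\rho)\rho^{2-p'}\nabla\hat u .
\end{equation}
Here $\lambda^{\pm1}(1-\zeta(\rho))$ are smooth functions of $\rho$. In each
formula the first term on the right is therefore a Lipschitz function of
$\hat\sigma$, and the second one is covered by \eqref{product}. So the curls of
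$V(\hat\sigma)$ and $\lambda\hat\sigma$ are in $L^2$, and we can compute them
pointwise. In $\Sigma$, where $\nabla\rho=0$ a.e., they equal
$m^{p'-2}\curl\hat\sigma$ and $0$. Where $\rho\notin\operatorname{supp}\zeta$,
they equal $0$ and $\lambda\curl\hat\sigma$. Shrinking the support of $\zeta$ to
$\{m\}$, we get
\begin{equation}\label{curls}
\curl V(\hat\sigma)=m^{p'-2}\chi_\Sigma\curl\hat\sigma,\qquad
\curl(\lambda\hat\sigma)=\lambda(1-\chi_\Sigma)\curl\hat\sigma .
\end{equation}
The second identity is \eqref{theta}.

Finally, we recall the chain rule which results from the commutator lemma
\cite[Lemma II.1]{DiLi}. Let $B\in H^1(\Om)^N$ and $\theta\in L^\infty(\Om)$,
and assume that $B\cdot\nabla\theta:=\dv(\theta B)-\theta\dv B$ is in
$L^1_{\rm loc}(\Om)$. Then $B\cdot\nabla P(\theta)=P'(\theta)\,B\cdot\nabla\theta$
for every $P\in C^1(\R)$. If $\hat\theta$ takes finitely many values, choose a
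polynomial with $P=0$ and $P'=1$ at each of them, and take
$B=\hat\sigma_je_i-\hat\sigma_ie_j$. We obtain
$\nabla\hat\theta\wedge\hat\sigma=0$. Then $\chi_\Sigma\curl\hat\sigma=0$ by
\eqref{theta}, and $\curl V(\hat\sigma)=0$ by \eqref{curls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
As in \cite{Cas}, \cite{CCV} and \cite{MuTa}, we reduce the statement to an
overdetermined problem. Let $\om$ be optimal. By Proposition \ref{relax},
Theorem \ref{main} applies with $\hat\theta=\chi_\om$. Since
$\dv\hat\sigma=-f\neq0$ and $\hat\sigma\in H^1$, we have $\hat\sigma\ne0$ a.e.
As $\kappa<|\Om|$, Proposition \ref{opt} gives $m>0$ and $|\om|=\kappa$.

The extension of $V(\hat\sigma)$ by zero is curl free in $\R^N$. Indeed, neither
term of its decomposition \eqref{split} produces a curl on $\partial\Om$. The
first one is a normal $H^1$ field. For the second one, apply the product rule in
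$\R^N$, extending the Lipschitz function $\hat u$ by zero and the scalar factor
as an $H^1$ function. So this extension is $\nabla w$, with $w$ Lipschitz. As
$\partial\Om$ is connected, we may assume $w=0$ on it. Then
\[
-\dv(|\nabla w|^{p-2}\nabla w)=f,\qquad\nabla\hat u=(1+c\chi_\om)\nabla w\quad\text{in }\Om .
\]
The function $w$ is positive in $\Om$ by comparison. It is of class $C^1$ in
$\Om$ \cite{DiB}, and analytic where $\nabla w\ne0$ \cite{Mor}.

Let $S$ be the set of points of $\Om$ having no neighbourhood in which
$\chi_\om$ is a.e.\ constant. It is closed in $\Om$, and it is not empty because
$\Om$ is connected. By \eqref{system} and continuity, $|\nabla w|=\hat\mu>0$ on
$S$. Near a point of $S$, take coordinates $y$ ranging in a cube, with $y_N=w$.
Then $\hat u$ depends only on $y_N$, and so does
$1+c\chi_\om=\partial\hat u/\partial y_N$. Thus $S$ is locally a union of level
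sets of $w$. If $t>0$ is a value of $w$ on $S$, it follows that $S\cap\{w=t\}$
is a compact smooth hypersurface without boundary.

One of its components bounds a bounded domain $O$. We have $O\subset\Om$,
because $\R^N\setminus\Om$ is connected, unbounded and disjoint from
$\partial O$. We now use the theorem of Garofalo and Lewis \cite{GaLe}: if
$O$ is a smooth bounded domain, and $w\in C^1(\overline O)$ has constant
negative $p$-Laplacian in $O$, with $w$ and $|\nabla w|$ constant on
$\partial O$, then $O$ is a ball. Taking its centre as origin, uniqueness gives
$w=w_0:=c_1-c_2|x|^{p'}$ in $O$, with $c_2>0$.

Let $B\subset\Om$ be the largest ball centred at the origin in which $w=w_0$. If
$\overline B\subset\Om$, then $\nabla w\ne0$ on $\partial B$, and analyticity
extends the equality to a larger ball. So $\partial B$ meets $\partial\Om$, and
therefore $w=w_0=0$ on all of $\partial B$. Since $w>0$ in $\Om$, we get
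$\partial B\subset\partial\Om$. Hence $\Om=B$.
\end{proof}

\section{Conclusions}

We have proved the regularity theorem of \cite{CCV} by working with the flux and
with $H^2$ solutions in the given domain. The boundary is handled by comparison,
and the $L^\infty$ and $H^1$ estimates are two cases of the single inequality
\eqref{key}. Neither estimate uses Calder\'on--Zygmund theory. The argument also
shows that the Lipschitz bound does not depend on the multiplier $\hat\mu$, and
it makes explicit how the $H^1$ bounds depend on it.

\end{document}
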